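\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lA}{{}^{\infty}\!A}

\title[Complexity functions admit no Borel characterization]{Complexity functions of infinite words admit no Borel characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inverse problem for subword complexity asks which functions are complexity functions of infinite words. We show that, in its exact form, it has no solution by a Borel criterion: these functions form a complete analytic set. The same holds for recurrent words, for uniformly recurrent words and for strictly ergodic subshifts. In each case the phenomenon already occurs for binary words of linear complexity.

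As applications, we find a computable function which is the complexity function of an infinite word but of no computable word, and we show that the Hilbert series of prime monomial algebras do not form a Borel set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinite words and their complexity}
For an infinite word $w$ over a finite alphabet, let $p_w(n)$ be the number of its factors of length $n$. The \emph{complexity function} $p_w$ goes back to Morse and Hedlund \cite{MH}, who proved that it is either bounded or strictly increasing. It is also submultiplicative. These conditions are far from sufficient, and the \emph{inverse problem} asks for a description of the functions that actually occur; see \cite{All,Cas96,Cas03,Fer}. Cassaigne found further necessary conditions, for example that a complexity function of linear growth has bounded increments \cite{Cas96}. Various explicit families have been realized \cite{Cas97,Cas03,CN}.

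The problem has recently been solved up to a linear rescaling of the values and the argument. Greenfeld, Moreira and Zelmanov \cite{GMZ1} proved that every increasing submultiplicative function is equivalent, in this sense, to the complexity function of a recurrent word. In \cite{GMZ2} they obtained such a realization by strictly ergodic subshifts, with an additional linear error factor. Together with Leemann \cite{GLMZ}, they then realized $nf(n)$ up to equivalence for every non-decreasing, unbounded, submultiplicative $f$. The last two papers also show that the increments of complexity functions can be very irregular. The exact problem has remained open.

\subsection{The exact inverse problem}
Give $\N^{\N}$ the product topology. A condition on finitely many values of a function defines a clopen set. Hence any criterion assembled from such conditions by quantifying over integers defines a Borel set. This covers inequalities and congruences required for all, almost all or infinitely many $n$, conditions on upper and lower limits, convergence of series, and any countable combination of these. We prove that no such criterion describes complexity functions.

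Recall that a set is \emph{analytic} if it is a continuous image of a Borel set. It is \emph{complete analytic} if, in addition, every analytic subset of $\N^\N$ is its preimage under a continuous map. A complete analytic set is not Borel \cite{Kec}.

\begin{thm}\label{thm:words}
The set of complexity functions of infinite words is a complete analytic subset of $\N^\N$. In particular, it is not Borel. The same holds for recurrent words. Both statements remain true if one considers only functions with $p(1)=2$ and $p(n)=O(n)$.
\end{thm}

The definition of a complexity function is itself an analytic condition: it says that there exists a word with the given numbers of factors. Theorem \ref{thm:words} shows that this quantifier over words cannot be eliminated. By contrast, the complexity functions of arbitrary subshifts form a closed set, because the subshifts over a fixed alphabet form a compact space on which each $p(n)$ is continuous.

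\subsection{Complexity of strictly ergodic subshifts}
A subshift is \emph{strictly ergodic} if it is minimal and has a unique invariant probability measure. The approximate descriptions in \cite{GMZ2,GLMZ} have no exact counterpart either.

\begin{thm}\label{thm:ergodic}
The set of complexity functions of strictly ergodic subshifts is complete analytic, and so is the set of complexity functions of uniformly recurrent words. Both statements remain true if one considers only functions with $p(1)=2$ and $1\le p(n+1)-p(n)\le3$ for all $n$.
\end{thm}

\subsection{Algorithms and monomial algebras}
The realization theorem of \cite{GMZ1} is algorithmic: it builds a word from a given function. No algorithm can do this exactly, even when a solution is known to exist.

\begin{cor}\label{cor:comp}
There is a computable function which is the complexity function of an infinite word, but not of any computable, or even hyperarithmetical, infinite word.
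\end{cor}

\begin{cor}\label{cor:alg}
Over any field, the Hilbert series of finitely generated prime monomial algebras do not form a Borel set.
\end{cor}

Results of this type are known in dynamics. For example, distality \cite{BF} and isomorphism of ergodic transformations \cite{FRW} are not Borel. As in those works, we encode the ill-foundedness of a tree. To our knowledge, no such result was known for complexity functions. Our combinatorial tools are Cassaigne's formula for bispecial factors \cite{Cas97} and the evolution of Rauzy graphs \cite{AR}.

The idea is as follows. We label the vertices of a tree by primes, and build a function whose second difference vanishes outside a very sparse set. At each of infinitely many scales, a word with this complexity must contain a long power of a short word, whose length is a product of labels. From one scale to the next the short word may stay the same. If it changes, the Euclidean algorithm forces a label to be replaced by labels of its children. A uniformly recurrent word must change infinitely often, so the tree has an infinite branch. This proves Theorem \ref{thm:ergodic}. For Theorem \ref{thm:words} we add a second family of factors, which can be joined to the first only when the short word changes.

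\section{Conventions and preliminaries}

Infinite words are one-sided unless we call them bi-infinite. All functions constructed below have $p(1)=2$, so we work over $\{0,1\}$. For a factorial language with complexity function $p$, put
$$s(n)=p(n+1)-p(n),\qquad J(n)=s(n+1)-s(n).$$
We call $J(n)$ the \emph{jump} at $n$.

\subsection{Special factors}
A factor $z$ is \emph{left-special} if $0z$ and $1z$ are factors, \emph{right-special} if $z0$ and $z1$ are factors, and \emph{bispecial} if it is both. An \emph{extension} of $z$ is a pair of letters $(c,d)$ such that $czd$ is a factor. Let $\mu(z)$ be the number of extensions of $z$, minus the number of factors $cz$, minus the number of factors $zd$, plus one. Counting gives Cassaigne's formula
\begin{equation}\label{eq:jump}
J(n)=\sum_{|z|=n}\mu(z).
\end{equation}
Suppose that every factor extends on both sides, as happens for recurrent words. Then $\mu(z)=0$ unless $z$ is bispecial. A bispecial factor has $4$, $3$ or $2$ extensions. It is accordingly called \emph{strong}, \emph{neutral} or \emph{weak}, and $\mu(z)=1$, $0$ or $-1$.

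For a non-recurrent infinite word there is exactly one factor to which this description may fail to apply. It is the \emph{longest repeated prefix}, namely the longest prefix occurring at least twice. This prefix is right-special and has $\mu=-1$.

\subsection{Rauzy graphs}
The Rauzy graph $G_n$ \emph{at level $n$} has the factors of length $n$ as vertices. Each factor of length $n+1$ is an edge from its prefix to its suffix. Thus a factor of length $n+m$ is a path with $m$ edges, and $s(n)$ is the number of edges minus the number of vertices. The Rauzy graphs of a recurrent word are strongly connected.

By a \emph{cycle} we mean a simple cycle. A cycle of length $a$ spells a periodic word of least period $a$, and we identify cycles at different levels that spell the same periodic word. A cycle of $G_n$ gives a closed walk of the same length at every lower level.

If $G_n$ consists of two cycles $A,B$ meeting in one vertex $z$, we call it an \emph{eight}. Paths are then coded by words in $A,B$, and we write $|v|$ for the number of edges in the path coded by $v$. The bispecial factors of length at least $n$ are the paths from $z$ to $z$ coded by bispecial factors $v$ of the coding sequence. Such a factor has length $n+|v|$ and has as many extensions as $v$.

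The next lemma is the standard evolution of Rauzy graphs of Sturmian type \cite{AR}.

\begin{lem}\label{lem:euclid}
Suppose that $G_n$ is strongly connected and $s(n)=1$ for $n_0\le n\le n_1$. Then each of these graphs has exactly two cycles. Their lengths are at most $p(n)$, and their sum is at least $p(n)+1$, with equality if $G_n$ is an eight. The pair of lengths at level $n_1$ is obtained from the pair at level $n_0$ by a non-negative integer matrix of determinant $\pm1$.
\end{lem}

\begin{proof}
There is one left-special vertex $\ell$ and one right-special vertex $r$. The graph consists of a path from $\ell$ to $r$ and two paths from $r$ to $\ell$, which gives the first assertions. If $\ell\ne r$, then $G_{n+1}$ is the line graph of $G_n$ and has the same cycle lengths. If $\ell=r$, then $G_{n+1}$ is the line graph with one of the transitions $AA,AB,BA,BB$ removed. By strong connectivity this is $AA$ or $BB$. So one of the two lengths is replaced by their sum.
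\end{proof}

\begin{lem}\label{lem:FW}
Suppose that a path in $G_n$ has at most $n-2D$ edges, and that each of its endpoints lies on a cycle of length at most $D$. Then the two cycles coincide and the path runs along this cycle.
\end{lem}

\begin{proof}
The endpoints overlap in at least $2D$ letters. By the theorem of Fine and Wilf \cite{FW}, their periodic continuations are the same.
\end{proof}

\subsection{Trees}
Let $\T$ be the space of functions $f\colon\{1,2,\dots\}\to\{0,1,\dots\}$ with $f(k)<k$, in the product topology. We regard $f$ as a tree with root $0$, in which $k$ is a child of $f(k)$. A \emph{branch} is an infinite sequence $0=k_0<k_1<\cdots$ with $f(k_{j+1})=k_j$.

The set of $f\in\T$ that have a branch is complete analytic. Indeed, the set of ill-founded trees of finite sequences of integers is complete analytic \cite[Theorem 27.1]{Kec}. Given such a tree, add all sequences of length at most one, and number its vertices according to a fixed ordering of all finite sequences in which prefixes come first. This is a continuous, computable map to $\T$, and it does not affect the existence of a branch.

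The map $w\mapsto p_w$ is Borel. Recurrence, uniform recurrence and the existence of uniform frequencies are Borel conditions on $w$. Hence all the sets in Theorems \ref{thm:words} and \ref{thm:ergodic} are analytic, and it remains to reduce the existence of a branch to each of them.

\section{Periodic words with a defect}

A \emph{defect} is a non-periodic bi-infinite word $x$ which agrees on a left ray and on a right ray with two shifts of one periodic word, called its \emph{background}. Let $a$ be the least period of the background, which we also call its length. Take both rays maximal, and suppose that the left one ends at position $\alpha$ and the right one starts at position $\beta$. Put $t(x)=\beta-\alpha-1$; this may be negative. The \emph{delay} $\rho(x)\in\Z/a$ is the amount by which the periodic continuation of the left ray must be moved to the right in order to match the right ray.

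Let $n$ be large. A factor of length $n$ that does not occur in the background displays the end of the left ray or the start of the right ray, so it occurs only once. Therefore $G_n$ consists of the background cycle and one path with $n+t(x)$ edges, which we call the \emph{petal}. The petal leaves the cycle at a vertex called the \emph{exit} and returns at a vertex called the \emph{entry}. Hence
\begin{equation}\label{eq:defect}
p_x(n)=a+n+t(x)-1.
\end{equation}
The petal, together with the arc from the entry to the exit, is a cycle of length congruent to $\rho(x)$ modulo $a$.

We call a large $n$ a \emph{good level} of $x$ if the entry and the exit coincide, that is, if $n+t(x)\equiv\rho(x)\pmod a$. Then $G_n$ is an eight and $x$ is coded by $\lA BA^\infty$, where $|A|=a$ and $|B|=n+t(x)$.

\begin{lem}\label{lem:ops}
Let $N$ be a good level of $x$ and let $b=|B|$. Each of the following codings defines a defect with the same factors of length at most $N+1$ as $x$.
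\begin{enumerate}[\rm(a)]
\item The coding $\lA BBA^\infty$. It has the same background as $x$. Its only non-zero jumps at lengths at least $N$ are $+1$ at $N$ and $-1$ at $N+b$.
\item The coding $\lA(B^jA^h)^iB^jA^\infty$, where $h,i\ge1$ and $j\ge2$. Put
$$D=ha,\qquad d_1=(j-1)b,\qquad d_2=D+i(D+d_1+b),$$
and assume that $d_1>D$. Its only non-zero jumps at lengths at least $N$ are $+1$ at $N$ and $N+D$, and $-1$ at $N+d_1$ and $N+d_2$. It has the same background as $x$, and also the same delay if $a$ divides $d_1$ and $d_2$.
\item The coding ${}^\infty(BA^m)\,BA^{m-1}\,(BA^m)^\infty$, where $m\ge2$. It has the same complexity function as $x$. Its background has length $ma+b$, and its delay is $-a$.
\end{enumerate}
\end{lem}

\begin{proof}
Each coding uses both cycles. By \eqref{eq:jump}, it suffices to list the bispecial factors of the codings.

(a) The empty word is strong, $B$ is weak, and the words $A^e$ with $e\ge1$ are neutral.

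(b) The empty word and $A^h$ are strong, and the other powers of $A$ are neutral. The word $B^e$ is neutral for $1\le e<j-1$ and weak for $e=j-1$. A bispecial factor containing both letters has the form $(A^hB^j)^eA^h$. It is neutral for $1\le e<i$ and weak for $e=i$. The new delay is $(i+1)jb=(i+1)(d_1+b)$, which is congruent to $d_1+d_2+b$ modulo $a$.

(c) The bispecial factors are $A^e$ for $0\le e<m$, and $A^{m-1}(BA^m)^eBA^{m-1}$ for $e\ge0$. All are neutral. The word is obtained from its background by deleting one $A$, which gives the delay.
\end{proof}

We refer to (a) as \emph{doubling}. Operation (b) can be applied to several defects so that all of them have the same jumps. Suppose that $N$ is a good level of finitely many defects, whose backgrounds have lengths dividing $D$ and whose petals have lengths $b_1,\dots,b_e>1$. Take
$$d_1=D\prod_\nu b_\nu,\qquad d_2=D+D\prod_\nu(D+d_1+b_\nu).$$
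For each defect there are $h,i,j$ giving these values, and all delays are preserved. We call this the \emph{$D$-test at level $N$}.

\section{Trees and primes}

Fix $f\in\T$. We shall choose primes $149=a_0<a_1<a_2<\cdots$ inductively. Write
$$\delta_k=a_0a_1\cdots a_k,\qquad \rho_0=-1,\qquad \rho_k=-a_{f(k)}\quad(k\ge1).$$
We always require that
\begin{equation}\label{eq:primes}
a_k\equiv\rho_i\pmod{a_i}\qquad\text{for all }i<k.
\end{equation}
By Dirichlet's theorem, $a_k$ can be taken arbitrarily large. Observe that
\begin{equation}\label{eq:child}
a_i\mid\rho_i+a_\sigma\quad\Longrightarrow\quad i\text{ is a child of }\sigma.
\end{equation}
Indeed, $\rho_i+a_\sigma$ is congruent to $2\rho_i$ if $\sigma>i$ and to $\rho_i$ if $\sigma=i$, and neither is divisible by $a_i$. If $\sigma<i$, then $a_\sigma$ and $a_{f(i)}$ are congruent modulo $a_i$ and smaller than $a_i$, so they are equal.

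\begin{lem}\label{lem:gate}
Let $k\ge1$, $\sigma=f(k)$ and $\delta=\delta_{k-1}$. Let $0<a^*\le b^*$ be integers with $2\delta^2<b^*<a_k/2$. Let $(a,b)$ be obtained from $(a^*,b^*)$ by a non-negative integer matrix of determinant $\pm1$. Suppose that $a_k\mid a\mid\delta_k$, and that $b\equiv\rho_i\pmod{a_i}$ whenever $a_i\mid a$.

Then $a^*<2\delta^2$ and $a_\sigma\mid a^*$. Moreover, every prime factor of $a$ divides $a^*/a_\sigma$ or equals $a_i$ for a child $i$ of $\sigma$.
\end{lem}

\begin{proof}
Write $a=xa^*+yb^*$ and $b=x'a^*+y'b^*$, with $\varepsilon=xy'-x'y=\pm1$. Then
\begin{equation}\label{eq:det}
y'a-yb=\varepsilon a^*,\qquad xb-x'a=\varepsilon b^*.
\end{equation}
Modulo $a_k$ we have $a\equiv0$ and $b\equiv-a_\sigma$. Hence $ya_\sigma\equiv\varepsilon a^*$ and $xa_\sigma\equiv-\varepsilon b^*$.

Now $ya_\sigma\le\delta^2a_k/b^*<a_k/2$ and $a^*<a_k/2$. So the first congruence is an equality, which gives $\varepsilon=1$ and $a^*=ya_\sigma$. By the second congruence, $xa_\sigma+b^*$ is a positive multiple of $a_k$. Thus $xa_\sigma>a_k/2$, and $a^*\le a/x<2\delta^2$.

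Finally, if $a_i\mid a$, then \eqref{eq:det} gives $a_i\mid y(\rho_i+a_\sigma)$. The last assertion follows from \eqref{eq:child}.
\end{proof}

Call a sequence $(c_k)_{k\ge0}$ with $c_k\mid\delta_k$ \emph{admissible} if, for each $k\ge1$, one of the following holds:
\begin{enumerate}[(i)]
\item $c_k=c_{k-1}$;
\item $a_k\mid c_k$ and $a_{f(k)}\mid c_{k-1}$, and every prime factor of $c_k$ divides $c_{k-1}/a_{f(k)}$ or equals $a_i$ for a child $i$ of $f(k)$.
\end{enumerate}

\begin{lem}\label{lem:konig}
If an admissible sequence is not eventually constant, then $f$ has a branch. The branch can be chosen arithmetical in $f$, $(a_k)$ and $(c_k)$.
\end{lem}

\begin{proof}
Let $U$ be the set of $i$ such that $a_i$ divides some $c_k$. It is infinite and closed under taking parents. In case (ii), say that $f(k)$ is \emph{expanded} at step $k$.

The numbers $c_k$ are squarefree, so expanding $\sigma$ removes the factor $a_\sigma$. This factor can return only when the parent of $\sigma$ is expanded. By induction on the depth, each vertex is expanded finitely many times, and so has finitely many children in $U$. We obtain a branch by starting at the root and always passing to the least child that has infinitely many descendants in $U$.
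\end{proof}

\section{Strictly ergodic subshifts}\label{sec:ergodic}

In this section we prove Theorem \ref{thm:ergodic}.

\subsection{Construction}
Fix $f\in\T$. At the end of stage $k$ we shall have defects $x^0,\dots,x^k$ with a common complexity function. The background of $x^i$ will have length $a_i$, and its delay will be $\rho_i$. We shall also have a level $K_k$ such that $s(n)=1$ for $n\ge K_k$. We keep the name $x^i$ when this defect is modified.

Begin with
$$x^0={}^\infty(10^{148})\,10^{147}\,(10^{148})^\infty,$$
whose complexity is $n+1$. Stage $k$ has two steps, of which the first is omitted for $k=0$.
\begin{enumerate}
\item Let $\sigma=f(k)$. Take a good level $N\ge K_{k-1}$ of $x^\sigma$, with petal length $b\equiv\rho_\sigma\pmod{a_\sigma}$. Choose a prime $a_k>2p(K_{k-1})$ that satisfies \eqref{eq:primes} and is so large that $a_k=ma_\sigma+b$ with $m\ge2$. Let $x^k$ be the defect obtained from $x^\sigma$ by Lemma \ref{lem:ops}(c). The defect $x^\sigma$ is retained as well.
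\item By the Chinese remainder theorem, choose a common good level $N_k>4\delta_k^2$ of $x^0,\dots,x^k$, so large that $p(N_k)<\frac32N_k$. Apply the $\delta_k$-test at level $N_k$ to all these defects, and put $K_k=N_k+d_2+1$.
\end{enumerate}

Stage $k$ does not change the common complexity function at lengths up to $N_k+1$. Hence these functions converge to a function $p_f$, whose increments lie in $\{1,2,3\}$. We make every choice by a fixed effective rule, so that $f\mapsto p_f$ is continuous and computable.

At level $N_k$, the two cycles of $x^i$ have total length $p_f(N_k)+1$. Therefore
\begin{equation}\label{eq:phase}
p_f(N_k)+1\equiv\rho_i\pmod{a_i}\qquad(i\le k).
\end{equation}

\subsection{Realizations and branches}

\begin{prop}\label{prop:ergodic}
If $f$ has a branch, then $p_f$ is the complexity function of a strictly ergodic subshift. If $p_f$ is the complexity function of a uniformly recurrent word, then $f$ has a branch.
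\end{prop}

\begin{proof}
Let $(k_j)$ be a branch. Follow the defect $x^{k_j}$ during the stages $k_j\le k<k_{j+1}$. The factors of each length stabilize, and they define a subshift of complexity $p_f$.

Let $k=k_j$ with $j\ge1$, and let $N$ be the level used in step (1) of stage $k$. Then $N<a_k$. Every factor of $x^k$ of length $4a_k$ traverses both cycles of $G_N$, and so contains all factors of length $N$. Since $4a_k<N_k$, this property passes to the limit. As $N$ can be arbitrarily large, the subshift is minimal.

By Boshernitzan's theorem \cite{Bos}, a minimal subshift with $\liminf p(n)/n<2$ is uniquely ergodic. This proves the first assertion.

Conversely, let $w$ be uniformly recurrent with $p_w=p_f$. Since $s(N_k)=1$ and $J(N_k)=1$, the graph $G_{N_k}$ is an eight. Let its cycles have lengths $c_k\le b_k$, and call the first one $\Gamma_k$. Then
$$c_k+b_k=p_f(N_k)+1,\qquad b_k>N_k/2>2\delta_k^2.$$
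Since $J(N_k+\delta_k)=1$, there is a bispecial factor of length $N_k+\delta_k$. It is a closed walk of length $\delta_k$ in the eight, and so it only uses $\Gamma_k$. Hence $c_k\mid\delta_k$.

We claim that $(c_k)$ is admissible. Any cycle of length less than $2\delta_{k-1}^2$, at a level above $N_{k-1}$, gives a closed walk in $G_{N_{k-1}}$ shorter than $b_{k-1}$. Such a cycle must be $\Gamma_{k-1}$. In particular, if $a_k\nmid c_k$, then $\Gamma_k=\Gamma_{k-1}$ and (i) holds.

Suppose that $a_k\mid c_k$. We have $s(n)=1$ for $K_{k-1}\le n\le N_k$. Let $a^*\le b^*$ be the cycle lengths at level $K_{k-1}$. Then
$$2\delta_{k-1}^2<K_{k-1}/2<b^*\le p_f(K_{k-1})<a_k/2.$$
By Lemma \ref{lem:euclid} and \eqref{eq:phase}, Lemma \ref{lem:gate} applies to the pair $(c_k,b_k)$. It gives $a^*<2\delta_{k-1}^2$, so $a^*=c_{k-1}$. Its remaining conclusions are exactly (ii).

If $(c_k)$ were eventually constant, then so would be $\Gamma_k$. The word $w$ would then contain arbitrarily high powers of a fixed word. This is impossible, since $w$ is uniformly recurrent and has unbounded complexity. By Lemma \ref{lem:konig}, $f$ has a branch.
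\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
A strictly ergodic subshift has the language of a uniformly recurrent word. By Proposition \ref{prop:ergodic}, the continuous map $f\mapsto p_f$ reduces the existence of a branch to each of the two sets.
\end{proof}

\section{Alternating words}\label{sec:alt}

For Theorem \ref{thm:words} we need two kinds of special factors that can be told apart from the complexity function alone. We also need to exclude non-recurrent realizations. We achieve both by prescribing an initial segment of the function.

\subsection{Types of special factors}
A \emph{gap} of a word is the number of zeros between two consecutive $1$'s. Call the gaps $70,77$ \emph{short} and the gaps $96,103$ \emph{long}. A bi-infinite word is \emph{alternating} if it is a concatenation of blocks $10^g$ whose gaps $g$ are alternately short and long. A language, or a one-sided word, is alternating if all its factors occur in alternating bi-infinite words.

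Consider an alternating language. Every factor of length at least $210$ contains two $1$'s. A left-special factor containing two $1$'s begins with $0^{70}1$ or $0^{96}1$, and we say that it has \emph{type} $1$ or $2$, respectively. Likewise, such a right-special factor ends with $10^{70}$ (type $1$) or $10^{96}$ (type $2$).

Blocks with short gaps have length $1$ modulo $7$, and blocks with long gaps have length $-1$ modulo $7$. It follows that closed walks at levels $n\ge210$ have lengths divisible by $7$. It also follows that a bispecial factor $z$ containing two $1$'s, of left type $i$ and right type $j$, satisfies
\begin{equation}\label{eq:classes}
|z|\equiv\begin{cases}0&\text{if }i=j=1,\\ 5&\text{if }i=j=2,\\ 6&\text{if }i\ne j\end{cases}\pmod 7.
\end{equation}
Every such factor has length at least $212$.

The remaining bispecial factors are powers of $0$ and words
$$z(g,g')=0^g10^{g'},\qquad g,g'\in\{70,77,96\}.$$
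The possible lengths of $z(g,g')$ are $141,148,155,167,174,193$.

Suppose that all eight pairs of consecutive gaps allowed by alternation occur, and that every factor extends on both sides. Then $0^{70},0^{77},0^{96}$ and $z(70,96),z(96,70)$ are strong, while $0^{102}$ and $z(77,77)$ are weak. All other bispecial factors of length at most $167$ are neutral. Hence the complexity function satisfies:
\begin{enumerate}[(P1)]
\item $p(n)=n+1$ for $n\le71$.
\item The only non-zero jumps at $n\le167$ are
$$J(70)=J(77)=J(96)=1,\qquad J(102)=J(155)=-1,\qquad J(167)=2.$$
\item $J(n)=0$ whenever $n>193$ and $n\equiv1,2,3\pmod7$.
\end{enumerate}

\subsection{Recovering the structure}
Throughout this subsection, statements about a word are understood up to exchanging the two letters.

\begin{lem}\label{lem:isolated}
Let $N\in\{65,70\}$. Let $w$ be an infinite word with $p_w(n)=n+1$ for $n\le N+1$ and $J(N)=J(70)=J(77)=J(96)=1$. Then all gaps of $w$ are at least $N$.
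\end{lem}

\begin{proof}
Suppose that $w$ had a longest repeated prefix of length $n\le N$. It would be the only right-special factor of that length, so $J(n)=-1$, which is false. Thus all factors of length at most $N+1$ extend to the left.

The strong factor of length $N$ is therefore the only special vertex of $G_N$. So $G_N$ is an eight, with cycle lengths $a\le b$ and $a+b=N+2$. The strong factors of lengths $70,77,96$ show that $70-N$, $77-N$ and $96-N$ are sums of cycle lengths. These numbers are smaller than $b$ and have greatest common divisor $1$. Hence $a=1$, and we may assume that the special vertex is $0^N$. The other cycle has length $N+1$, so it reads $10^N$.
\end{proof}

\begin{lem}\label{lem:force}
Let $p$ be unbounded and satisfy {\rm(P1)--(P3)}, and let $p_w=p$. Suppose that $w$ is recurrent or begins with $0^{65}1$. Then $w$ is alternating and recurrent.
\end{lem}

\begin{proof}
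By Lemma \ref{lem:isolated}, all gaps are at least $70$. A left-special factor containing $1$ begins with $0^g1$ for some gap $g$, and a right-special one ends with $10^g$ for some gap $g$.

If $w$ is not recurrent, let $v$ be its longest repeated prefix. Then $v$ begins with $0^{65}1$ and is right-special. So $v$ is not left-special, and $|v|\ge136$. In either case $J(n)=\mu(0^n)$ for $n<136$.

Now $\mu(0^n)=-1$ only if $n+1$ is the largest gap and $n$ is not a gap. For smaller $n$, we have $\mu(0^n)=1$ exactly when $n$ is a gap. By (P2), the gaps are therefore exactly $70,77,96,103$. It follows that $|v|\in\{136,143,162\}$ or $|v|\ge207$. So the jumps at $141,148,155,167$ come only from the words $z(g,g')$.

Write $(g,g')$ for a pair of consecutive gaps, and $*$ for some long gap. Since $J(167)=2$, both $z(70,96)$ and $z(96,70)$ are strong. Hence $(70,*)$ and $(*,70)$ occur. Since $J(155)=-1$, the factor $z(77,77)$ is weak, and one of the following holds:
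\begin{itemize}
\item $(77,*)$ and $(*,77)$ occur, while $(77,77)$ and $(*,*)$ do not;
\item $(77,77)$ and $(*,*)$ occur, while $(77,*)$ and $(*,77)$ do not.
\end{itemize}
In both cases $z(70,77)$ and $z(77,70)$ have the extensions $(0,0),(0,1),(1,0)$. As $J(148)=0$, neither has the fourth extension. Thus $(70,77)$ and $(77,70)$ do not occur.

In the second case, $77$ could only be followed by $77$, and $w$ would be eventually periodic. So the first case holds. Similarly, $z(70,70)$ has the three extensions above, and $J(141)=0$ excludes $(70,70)$. Hence $w$ is alternating.

It remains to rule out $v$. If $|v|\ge207$, then $v$ is $0^{65}$ followed by alternating blocks, so $|v|\equiv1,2$ or $3\pmod7$. In all cases, therefore, no bispecial factor has length $|v|$, and \eqref{eq:jump} gives $J(|v|)=-1$. This contradicts (P2) or (P3).
\end{proof}

Given a function $p$, define $\hat p(n)=p(n)$ for $n\le66$ and $\hat p(n)=p(n)+1$ for $n\ge67$.

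\begin{prop}\label{prop:hat}
Let $p$ be unbounded and satisfy {\rm(P1)--(P3)}. Then $\hat p$ is the complexity function of an infinite word if and only if $p$ is the complexity function of a recurrent word.
\end{prop}

\begin{proof}
A recurrent word of complexity $p$ is alternating, by Lemma \ref{lem:force}. Some shift $w$ of it begins with $0^{65}1$ and has the same language. The new factors of $1w$ are precisely its prefixes of length at least $67$. So $1w$ has complexity $\hat p$.

Conversely, let $u$ be an infinite word of complexity $\hat p$. Its jumps are those of $p$, together with $+1$ at $65$ and $-1$ at $66$. By Lemma \ref{lem:isolated}, all gaps of $u$ are at least $65$. Hence its bispecial factors of length at most $130$ are powers of $0$, and $0^{70}$ is strong. This implies that $\mu(0^{66})\ge0$.

The jump at $66$ must therefore come from the longest repeated prefix, which is a right-special factor of length $66$ other than $0^{66}$. So this prefix is $10^{65}$. The word $10^{66}$ occurs at least twice, since $10^{70}0$ and $10^{70}1$ are factors. Thus $u$ begins with $10^{65}1$, and this factor occurs only once.

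Deleting the first letter of $u$ gives a word of complexity $p$ that begins with $0^{65}1$. By Lemma \ref{lem:force}, this word is recurrent.
\end{proof}

\section{Complexity functions of infinite words}

\subsection{Construction}
A \emph{state} is a pair $(x_1,x_2)$ of alternating defects with the same background, such that the exit and the entry of $x_i$ have type $i$. Its language is the union of the two languages.

At large levels the two petals are disjoint, because their vertices display ends of rays of different types. So the Rauzy graph is the background cycle with two petals, and $s(n)=2$. At these levels the common factors of $x_1$ and $x_2$ are those of the background. Consequently, doubling or testing one defect at a large good level gives a state, with the jumps listed in Lemma \ref{lem:ops}. By \eqref{eq:classes}, the good levels of $x_1$ are $0$ modulo $7$, and those of $x_2$ are $5$ modulo $7$.

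\begin{lem}\label{lem:newstate}
Let $N$ be a large good level of $x_2$, and let $x_2'$ be obtained from $x_2$ by Lemma \ref{lem:ops}(c). Then there is a state $(x_1',x_2')$ with $t(x_1')=t(x_1)$ which has the same complexity function as $(x_1,x_2)$ and the same factors of length at most $N+1$.
\end{lem}

\begin{proof}
In $G_N$, let $A$ be the background cycle and $B$ the petal of $x_2$, both based at the exit $z$ of $x_2$. Let $C$ be the closed walk that follows $A$ from $z$ to the exit of $x_1$, traverses the petal of $x_1$, and follows $A$ back to $z$. Define $x_1'$ by the path
$${}^\infty(BA^m)\,BC\,(BA^m)^\infty.$$
The parts of this path before and after the petal of $x_1$ are rays in the new background. Thus $x_1'$ is a defect of the required type, with $t(x_1')=t(x_1)$. The exit and the entry of $x_2'$ still have type $2$.

The new pair uses exactly the edges of $G_N$. For $n\ge N$, the factors of $x_1'$ of length $n$ that are not factors of $x_2'$ are those passing through an interior vertex of the petal of $x_1$. This petal occurs once, so there are exactly $n+t(x_1)-1$ of them. The same count holds for the old pair, and $p_{x_2'}=p_{x_2}$.
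\end{proof}

We begin with the periodic word whose gaps repeat the sequence
$$70,\ 96,\ 70,\ 103,\ 77,\ 96,\ 77,\ 103,\ 70,\ 96,\ 77,\ 96.$$
Its least period is $1043=7a_0$, and it contains all eight pairs of consecutive gaps. Obtain $x_1$ by changing one gap $77$ to $70$, and $x_2$ by changing one gap $103$ to $96$. This is the initial state $\mathbf x^0$. Note that $\rho(x_2)=-7$.

Fix $f\in\T$. At the end of stage $k$ we shall have states $\mathbf x^0,\dots,\mathbf x^k$ with a common complexity function and a common value of $t(x_1)$. The background of $\mathbf x^i$ will have length $7a_i$, and its second defect will have delay $7\rho_i$. We shall also have a level $K_k$ such that $s(n)=2$ for $n\ge K_k$.

Stage $k$ has four steps, of which the first is omitted for $k=0$. Each level is chosen large and beyond all earlier jumps. We put $D_k=7\delta_k$.
\begin{enumerate}
\item Let $\sigma=f(k)$. Take a good level $N\ge K_{k-1}$ of the second defect of $\mathbf x^\sigma$, with petal length $b\equiv7\rho_\sigma\pmod{7a_\sigma}$. Choose a prime $a_k>2p(K_{k-1})$ that satisfies \eqref{eq:primes}, with $7a_k=7ma_\sigma+b$ and $m\ge2$. Obtain $\mathbf x^k$ from $\mathbf x^\sigma$ by Lemma \ref{lem:newstate}.
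\item Let $t_k$ be the current common value of $t(x_1)$. Double all first defects at a common good level $H_k>100\delta_k^2+10|t_k|$. The new jumps are $+1$ at $H_k$ and $-1$ at $2H_k+t_k$.
\item Apply the $D_k$-test to all first defects, at a common good level $M_k>4H_k$.
\item Apply the $D_k$-test to all second defects, at a common good level $N_k$. Put $K_k=N_k+d_2+1$.
\end{enumerate}

Common good levels exist by the Chinese remainder theorem, since the prescribed residues agree modulo $7$. By \eqref{eq:defect}, doubling changes $t$ to $2t+H_k$, and a test increases $t$ by $d_1+d_2-D_k$. So $t(x_1)$ remains common to all states, and $t_k>0$ for $k\ge1$.

Let $q_f$ be the limit of the common complexity functions. As before, $f\mapsto q_f$ is continuous and computable. The function $q_f$ is unbounded and satisfies (P1)--(P3). For $n\ge H_0$, its increments lie in $\{2,3,4\}$ and
\begin{equation}\label{eq:nomix}
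J(n)=0\qquad\text{if }n\equiv6\pmod7.
\end{equation}

Apply \eqref{eq:defect} to both defects of $\mathbf x^i$ at level $H_k$. Since $N_k$ is a good level of the second defect, we get
\begin{equation}\label{eq:phase2}
q_f(H_k)-2H_k-t_k+2+N_k\equiv7\rho_i\pmod{7a_i}\qquad(i\le k).
\end{equation}

\begin{prop}\label{prop:exist}
If $f$ has a branch, then $q_f$ is the complexity function of a recurrent word.
\end{prop}

\begin{proof}
Follow the states along the branch, as in Proposition \ref{prop:ergodic}. This gives a limit language of complexity $q_f$.

Let $k\ge1$ lie on the branch, and let $N<7a_k$ be the level used in step (1) of stage $k$. The part of the new first defect coded by $BA^mBC$ passes through every edge of $G_N$. So it contains all factors of length $N$. After doubling at level $H_k$, two disjoint copies of this part lie in a factor of length $3H_k+2t_k<M_k$, and this factor survives in the limit.

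Since $N$ can be arbitrarily large, any two factors $u,v$ of the limit language occur in a factor of the form $uu'v$. Enumerate all factors, listing each one infinitely often, and join them successively in this way. The result is a recurrent word with the limit language.
\end{proof}

\subsection{The shape of a realization}
Let $w$ be any recurrent word with $p_w=q_f$. By Lemma \ref{lem:force}, it is alternating.

There are positive jumps at arbitrarily large lengths in each of the classes $0$ and $5$ modulo $7$. Prefixes of left-special factors are left-special, and suffixes of right-special factors are right-special. By \eqref{eq:classes}, every level $n\ge210$ therefore has left- and right-special vertices of both types. When $s(n)=2$, there is exactly one of each, and we denote them by $\ell_1,\ell_2,r_1,r_2$.

\begin{lem}\label{lem:shape}
The graph $G_{H_k}$ consists of a cycle $\Gamma_k$ of length $7c_k$, where $c_k\mid\delta_k$, and two petals, the $i$-th going from $r_i$ to $\ell_i$. Both petals have more than $H_k-2D_k$ edges, and the first has exactly $H_k+t_k$ edges.
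\end{lem}

\begin{proof}
We omit the subscript $k$. There are strong factors $z,z'$ of lengths $M$ and $M+D$, and their left and right types are $1$. Since $s(M)=2$, the word $z$ is both a prefix and a suffix of $z'$. So $z'$ has period $D$. In $G_H$, it is a path from $\ell_1$ to $r_1$ along a cycle $\Gamma^1$ of length dividing $D$. In the same way, the strong factor of length $N+D$ is a path from $\ell_2$ to $r_2$ along a cycle $\Gamma^2$ of length dividing $D$.

These two periodic strong factors have the following consequence.
\begin{itemize}
\item[$(*)$] Let $v$ be a word of length less than $M$ which runs from $\ell_i$ to $r_j$ along a cycle $\Gamma^i=\Gamma^j$. Then $v$ has the three extensions in which at least one letter continues the period.
\end{itemize}
Indeed, $v$ is a proper prefix of a periodic left-special factor, and a proper suffix of a periodic right-special factor. In particular, $v$ is never weak. It is strong exactly when it has the extension in which both letters break the period. In that case we call $v$ a \emph{run}.

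Since $J(2H+t)=-1$, there is a weak factor $u$ of length $2H+t$. By \eqref{eq:classes}, it is a path with $H+t$ edges from $\ell_1$ to $r_1$. By $(*)$, it leaves $\Gamma^1$.

Suppose that $\Gamma^1\ne\Gamma^2$. These cycles are disjoint by Lemma \ref{lem:FW}, and they contain all special vertices. By strong connectivity, the path leaving $\Gamma^1$ leads to $\Gamma^2$. So $u$ travels from $\Gamma^1$ to $\Gamma^2$ and back. By Lemma \ref{lem:FW}, this takes more than $2(H-2D)>H+t$ edges, a contradiction.

Thus $\Gamma^1=\Gamma^2=:\Gamma$. The rest of the graph consists of two petals, each with more than $H-2D$ edges. The path $u$ contains exactly one petal. Since $u$ is bispecial, its parts before and after that petal are runs.

Let $n$ be the length of one of these runs. Then $0\le n-H<t+2D<H-2D$. Every bispecial factor of length $n$ is therefore too short to contain a petal, and so is not weak by $(*)$. Hence $J(n)>0$. There are no jumps strictly between $H$ and $2H+t$, so $n=H$. Both runs are thus single vertices, and their types are $1$ because $7\mid H$. So $u$ is a petal from $r_1$ to $\ell_1$ with $H+t$ edges, and the other petal goes from $r_2$ to $\ell_2$.
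\end{proof}

\begin{lem}\label{lem:admissible}
The sequence $(c_k)$ is admissible, and $c_k=c_{k-1}$ implies $\Gamma_k=\Gamma_{k-1}$.
\end{lem}

\begin{proof}
Let $k\ge1$. A cycle of length less than $14\delta_{k-1}^2$, at a level above $H_{k-1}$, gives a closed walk in $G_{H_{k-1}}$ that is shorter than both petals. Such a cycle must be $\Gamma_{k-1}$. In particular, if $a_k\nmid c_k$, then $\Gamma_k=\Gamma_{k-1}$. It remains to prove (ii) when $a_k\mid c_k$.

Write $H=H_k$, $t=t_k$ and $K=K_{k-1}$. Remove the first petal from $G_H$, and consider the language of all factors of the remaining edges. Denote its complexity, increments and Rauzy graphs by $\tilde p$, $\tilde s$ and $\tilde G_n$. For $n\le H$, the graph $\tilde G_n$ is strongly connected and is not a single cycle, so $\tilde s(n)\ge1$.

We have $q_f(H)-\tilde p(H)=H+t-1$, and $s(n)=2$ for $K\le n\le H$. It follows that
$$q_f(n)-\tilde p(n)\ge n+t-1>0\qquad(K\le n\le H).$$
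So $\tilde G_n$ is a proper strongly connected subgraph of $G_n$. Passing to such a subgraph strictly decreases the number of edges minus the number of vertices. Hence $\tilde s(n)=1$ throughout this range.

Let $7c_k$ and $7b$ be the cycle lengths of $\tilde G_H$, and let $g$ be the distance from $\ell_2$ to $r_2$ along $\Gamma_k$. Then $7c_k+7b=\tilde p(H)+1+g$. The periodic strong factor of length $N_k$ shows that $g\equiv N_k-H\pmod{7c_k}$. Therefore
$$7b\equiv q_f(H)-2H-t+2+N_k\pmod{7c_k}.$$
By \eqref{eq:phase2}, we have $b\equiv\rho_i\pmod{a_i}$ whenever $a_i\mid c_k$.

Let $7a^*\le7b^*$ be the cycle lengths of $\tilde G_K$. Then
$$2\delta_{k-1}^2<K/14<b^*\le q_f(K)<a_k/2.$$
By Lemma \ref{lem:euclid}, Lemma \ref{lem:gate} applies to the pair $(c_k,b)$. It gives $7a^*<14\delta_{k-1}^2$, so $a^*=c_{k-1}$. Its remaining conclusions give (ii).
\end{proof}

\begin{lem}\label{lem:change}
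The sequence $(c_k)$ is not eventually constant.
\end{lem}

\begin{proof}
Otherwise $\Gamma_k=\Gamma$ for all $k\ge k_0$. Work in $G_{H_{k_0}}$. There are now arbitrarily long strong factors of both types running along $\Gamma$. So $(*)$ holds without any bound on the length.

Since $w$ is recurrent, it traverses both petals infinitely often. Hence there is a run from $\ell_i$ to $r_j$ with $i\ne j$. Call such a run \emph{mixed}, and let $n$ be the least length of a mixed run.

Runs are strong, and $n\equiv6\pmod7$. By \eqref{eq:nomix}, there must also be a weak factor $u$ of length $n$. By \eqref{eq:classes}, the left and right types of $u$ are different. By $(*)$, it contains at least one petal.

Cut $u$ along its petals. All the resulting paths along $\Gamma$ are runs; for the first and the last, this is because $u$ is bispecial. Each petal begins and ends at vertices of the same type, so one of these runs is mixed. It is shorter than $n$, a contradiction.
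\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
By Proposition \ref{prop:exist} and Lemmas \ref{lem:admissible}, \ref{lem:change} and \ref{lem:konig}, the tree $f$ has a branch if and only if $q_f$ is the complexity function of a recurrent word. By Proposition \ref{prop:hat}, this holds if and only if $\hat q_f$ is the complexity function of an infinite word.

The maps $f\mapsto q_f$ and $f\mapsto\hat q_f$ are continuous. Their values are functions with $p(1)=2$ and $p(n)\le4n+O(1)$. The theorem follows.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor:comp}]
By a theorem of Kleene \cite[\S16.7]{Rog}, there is a computable tree which has a branch but no hyperarithmetical branch. Let $f\in\T$ be its code. Then $\hat q_f$ is computable and is the complexity function of an infinite word.

Let $u$ be any word of this complexity. Deleting its first letter gives a recurrent word of complexity $q_f$, as in Proposition \ref{prop:hat}. The associated sequence $(c_k)$ is arithmetical in $u$. By Lemma \ref{lem:konig}, so is some branch of $f$. Hence $u$ is not hyperarithmetical.
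\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
A monomial algebra is prime if and only if any two non-zero monomials $u,v$ occur in a non-zero monomial $uu'v$. In the infinite-dimensional case, this says that the non-zero monomials are the factors of a recurrent word. So $1+\sum_{n\ge1}q_f(n)X^n$ is the Hilbert series of a finitely generated prime monomial algebra if and only if $f$ has a branch.
\end{proof}

\end{document}
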